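\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\MG}{\mathcal M_\Gamma}
\newcommand{\WG}{\mathcal W_\Gamma(X)}
\newcommand{\tC}{\mathsf C}
\newcommand{\tF}{\mathsf F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lp}{loop}
\DeclareMathOperator{\rk}{rk}

\title{The genus one tropical correspondence via Tate uniformization}
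\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cela and Koyama proved that genus $1$ curves in a toric variety of any dimension are counted by well-spaced tropical curves with explicit weights. We give a short proof of their theorem, for arbitrary incidence conditions and with free or fixed $j$-invariant, that uses no logarithmic geometry. In suitable coordinates on the Tate curve, the lifts of a tropical curve are described by one monomial equation in the torus. We solve this equation in closed form and impose the incidence conditions by Hensel's lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

A correspondence theorem must decide which tropical curves come from algebraic curves, and how many algebraic curves lie over each. Mikhalkin \cite{Mik} did this for toric surfaces, and Nishinou--Siebert \cite{NS} for rational curves in every dimension. In genus $1$ the cycle of a tropical curve may lie in a hyperplane, and such curves move in families that are too large. Cela and Koyama \cite{CK} recently determined their contribution by studying the boundary of a moduli space of logarithmic maps. In this paper we obtain their theorem by writing down the algebraic curves.

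Throughout, $X$ is a smooth projective complex toric variety of dimension $r$, with torus $T$, cocharacter lattice $N$ and character lattice $M$. The discrete data $\Gamma$ consist of $n+m\geq 1$ markings $a$ with contact orders $\delta_a\in N$ summing to zero. The $n$ \emph{free} markings have $\delta_a=0$ and the other $m$ have $\delta_a\neq0$. Let $\rk\delta$ be the dimension of the span of the $\delta_a$, and put
\[
D=n+m+r-\rk\delta .
\]

\begin{mainthm}[Cela--Koyama]\label{thm:A}
Let $Z_1,\dots,Z_n\subseteq X$ be subvarieties meeting $T$, moved into general position by $T$, whose codimensions add up to $D$ (resp.\ $D-1$). Then the following two numbers are equal:
\begin{itemize}
\item the number of maps with data $\Gamma$ from smooth genus $1$ curves (resp.\ with a fixed general $j$-invariant) to $X$ that send the $i$-th free marking into $Z_i$;
\item the number of well-spaced tropical curves with data $\Gamma$ (resp.\ with a fixed general cycle length) through general translates of the tropicalizations of the $Z_i$, counted with the multiplicities of Theorem~\ref{thm:B}.
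\end{itemize}
\end{mainthm}

A map $f$ counts with weight $1/|\Aut f|$, and these weights are all $1$ when $n,m\geq1$. Maps of a given curve class whose image meets $T$ have only finitely many possible contact orders, so their enumeration reduces to this one.

\subsection{Algebraic genus $1$ maps}\label{sec:alg}

Let $\MG$ be the stack of triples $(E,(x_a),f)$, where $E$ is a smooth genus $1$ curve, the $x_a\in E$ are distinct, and $f\colon E\to X$ is a map whose image meets $T$ and which satisfies
\[
\operatorname{div}(\chi\circ f)=\sum_a\chi(\delta_a)[x_a]\qquad\text{for all }\chi\in M .
\]
It is smooth of pure dimension $D$ (Lemma~\ref{lem:smooth}). Let $\mathsf{ev}$ be evaluation at the free markings. To treat the two problems together, define $F\colon\MG\to Y$ by
\[
Y=X^n,\quad F=\mathsf{ev}\quad(\text{free }j);\qquad\qquad
Y=X^n\times\PP^1,\quad F=(\mathsf{ev},1/j)\quad(\text{fixed }j).
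\]
We write $T_Y$ and $N_Y$ for the torus and the cocharacter lattice of $Y$.

The space $\WG$ of Ranganathan--Santos-Parker--Wise \cite{RSW} is a proper Deligne--Mumford stack that contains $\MG$ as a dense open substack, and $F$ extends to it. We use nothing else about $\WG$; any compactification with these properties would do.

\subsection{Tropical genus $1$ maps and their weights}

We follow the definitions of \cite[\S3]{CK}. A \emph{tropical curve with data $\Gamma$} is a map $h\colon\tC\to N_\R$ from a stable metric graph of genus $1$ whose legs are labelled by the markings. Legs count as edges. The map $h$ is affine with slope $u_e\in N$ on each oriented edge $e$, is balanced at every vertex, and has outgoing slope $\delta_a$ on the leg $a$. The \emph{core} $\tC_0$ is the unique cycle of $\tC$, or its vertex of genus $1$ if there is no cycle. The distance of a half-edge from the core is that of its vertex.

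\begin{definition}
The curve $h$ is \emph{well-spaced} if the following holds for every $\chi\in M_\R$ that kills the slopes of all half-edges at vertices of the core. Among the half-edges whose slope is not killed by $\chi$, if there are any, the least distance from the core occurs at least three times.
\end{definition}

The \emph{type} of $h$ records the graph, the slopes, and the weak ordering of the vertices by distance from the core (the radial alignment). The curves of one type are parametrized by the interior $\sigma^\circ$ of a cone $\sigma$, and we write $\sigma$ for the type as well. The lattice $N_\sigma$ is given by integral edge lengths and integral vertex positions, and $\Aut(\sigma)$ is the automorphism group of the type, acting on half-edges. The positions of the free legs, together with the cycle length when $j$ is fixed, define a linear map
\[
\tF\colon N_\sigma\longrightarrow N_Y .
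\]

Let $\sigma$ be a well-spaced type of dimension $D$. Let $H_0\subseteq H_1\subseteq N_\R$ be spanned by the slopes of the edges in the core and of the edges meeting the core, respectively. At each vertex of the core, discard one of the edges leaving the core, and let $S$ be the set of those that remain, oriented away from the core. By Lemma~\ref{lem:dim} the core is a cycle, and the classes $\bar u_e$ for $e\in S$ form a basis of $H_1/H_0$. This space contains the lattice $\bar N=(H_1\cap N)/(H_0\cap N)$.

\begin{definition}[\cite{CK}]\label{def:weight}
Let $i(P(\sigma))$ be the number of points of $\bar N$ in
\[
P(\sigma)=\Bigl\{\sum_{e\in S}\vartheta_e\bar u_e\ \Bigm|\ 0<\vartheta_e<1,\ \text{ and }\vartheta_e\neq\vartheta_{e'}\text{ if $e\neq e'$ leave the same vertex}\Bigr\}.
\]
It equals $1$ if $S$ is empty. The loop multiplicity and the weight of $\sigma$ are
\[
\lp(\sigma)=\Bigl[H_0\cap N:\sum_{e\in\tC_0}\Z u_e\Bigr],\qquad
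w(\sigma)=\frac{\lp(\sigma)\,i(P(\sigma))}{|\Aut(\sigma)|}.
\]
\end{definition}

\subsection{The correspondence theorem}

Let $\alpha\in\mathsf{CH}^*(X^n)$. Put $\gamma=\alpha$ if $j$ is free and $\gamma=\alpha\times[\mathrm{pt}]$ if $j$ is fixed, and assume that $\gamma\in\mathsf{CH}^D(Y)$. A cone $\tau$ of the fan of $Y$ has a lattice $N_\tau$ and an orbit $O(\tau)$ with closure $V(\tau)$. The Minkowski weight \cite{FS} of $\gamma$ is the function $c_\gamma(\tau)=\int_{V(\tau)}\gamma$ on cones of codimension $D$.

\begin{mainthm}[Correspondence theorem, explicit form]\label{thm:B}
Let $W\in(N_Y)_\R$ be generic, with positive last coordinate if $j$ is fixed. Then
\begin{equation}\label{eq:main}
\int_{\WG}F^*\gamma=\sum_{(\sigma,\tau)}w(\sigma)\,c_\gamma(\tau)\,\bigl[N_Y:\tF(N_\sigma)+N_\tau\bigr].
\end{equation}
The sum is over well-spaced types $\sigma$ of dimension $D$ and cones $\tau$ of codimension $D$ such that $\tF(\sigma)$ meets $\tau+W$.
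\end{mainthm}

\begin{remark}
Formula \eqref{eq:main} is \cite[Corollary~1.7]{CK} with the weights evaluated by \cite[Theorem~D]{CK}. It is the precise form of their Theorem~A. The conventions match as follows.
\begin{enumerate}[label=(\roman*)]
\item Their sum is over maximal cones, which are the cones of dimension $D$ \cite[Theorem~3.2.10]{Tor}.
\item Their point class on $\overline{\mathcal M}_{1,1}$ is pulled back from the $j$-line. For free $j$ no condition is put on the cycle length, as in the remark after their Theorem~B.
\item The map $\tF$ is injective on each $\sigma$ in the sum, and is invariant under $\Aut(\sigma)$. So $\Aut(\sigma)$ is also the automorphism group of every curve in $\sigma^\circ$.
\end{enumerate}
\end{remark}

We deduce Theorem~\ref{thm:B} from a parametrization of all the lifts of a cone. Let $K=\CC((t^\R))$ be the field of Hahn series, with valuation $v$. A \emph{$\sigma$-framed map} is a point of $\MG(K)$ together with an isomorphism between $\sigma$ and the type of its tropicalization. Put
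\[
U_\sigma=\{\xi\in N_\sigma\otimes K^\times\mid v(\xi)\in\sigma^\circ\}.
\]
By a \emph{unit} we mean a power series, with complex coefficients and non-zero constant term, in finitely many monomials that have positive valuation on $U_\sigma$. Such a series converges on $U_\sigma$.

\begin{mainthm}\label{thm:C}
Let $\sigma$ be a well-spaced type of dimension $D$. The set of isomorphism classes of $\sigma$-framed maps is a disjoint union of $\lp(\sigma)\,i(P(\sigma))$ copies of $U_\sigma$. On each copy, the map labelled by $\xi$ has tropicalization $v(\xi)$, and
\[
F(\xi)=\tF(\xi)\,\psi(\xi)\in T_Y(K).
\]
Here $\tF$ also denotes the induced monomial map of tori, and the coordinates of $\psi$ are units.
\end{mainthm}

\subsection{Comparisons with previous works}

Theorems~\ref{thm:A} and~\ref{thm:B}, including the formula for the weights, are due to Cela--Koyama. Their proof passes through Artin fans, Gorenstein contractions, a lifting criterion for logarithmic maps, and a comparison between fine and saturated logarithmic structures. We neither use nor reprove those intermediate results. The theorem has since been applied in \cite{CK2}, and extended to fixed pointed domains in \cite{CDM}, again by logarithmic methods. We know of no other proof. Earlier counts on surfaces with fixed $j$-invariant are in \cite{KM,LR}.

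Several ideas below come from elsewhere. Lifting tropical curves by theta products on the Tate curve is the method of Speyer \cite{Spe}, who also introduced well-spacedness. He expected the method to have enumerative versions, and identified curves whose tropicalization has no cycle as the obstacle. Proposition~\ref{prop:necessary} adapts the group law argument of Baker--Payne--Rabinoff \cite[\S6]{BPR16}, which we run in good reduction as well. For realizability in genus $1$ see also \cite{Nis,RSW}. Lemma~\ref{lem:dim} is a version of Torchiani's dimension count \cite[\S3.2]{Tor}, and the filtration behind it is modelled on the description of tropical linear spaces by flags of flats \cite{AK}. In genus $0$, Tyomkin \cite{Tyo} proved a correspondence theorem by lifting solutions of explicit equations. Our last step is of the same kind, and is a transverse case of the lifting of tropical intersections \cite{OP}.

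What we add is the choice of coordinates in Proposition~\ref{prop:coords} and the closed-form solution \eqref{eq:solution}. Together they give Theorem~\ref{thm:C} with no case analysis.

\subsection{Strategy and methods}

We give a marked Tate curve $n+m$ coordinates $y_e$, indexed by certain edges of its skeleton. In these coordinates Abel's condition for the existence of $f$ reads
\[
\prod_e y_e^{u_e}=1 .
\]
An element of $K^\times$ is determined by its valuation, its leading coefficient, and the logarithm of the remaining factor. The equation therefore splits into three.
\begin{itemize}
\item On valuations, it says that the cycle closes up.
\item On leading coefficients, it defines a subgroup of a complex torus. The markings stay apart on exactly $\lp(\sigma)\,i(P(\sigma))$ of its components.
\item On logarithms, it is linear. Well-spacedness says that it has solutions with the required valuations.
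\end{itemize}
Section~\ref{sec:trop} contains the linear algebra, and Section~\ref{sec:lift} proves Theorem~\ref{thm:C}. In Section~\ref{sec:proof} the incidence conditions reduce to fibres of an isogeny of tori, whose degree is the lattice index in \eqref{eq:main}. The outside results needed for Theorem~\ref{thm:B} are the standard facts listed in \S\ref{sec:facts}, the theorems of Abel, Bertini and Kleiman, and Hensel's lemma.

\subsection{Conventions}

The field $K$ is complete and algebraically closed. Its valuation ring is $\cO$, with maximal ideal $\fm$ and residue field $\CC$. The exponential is an isomorphism $\fm\to1+\fm$ with $v(\exp\epsilon-\exp\epsilon')=v(\epsilon-\epsilon')$, and
\begin{equation}\label{eq:split}
K^\times=t^\R\times\CC^\times\times\exp(\fm).
\end{equation}
For $y\in K^\times$ and $u\in N$ we write $y^u$ for $u\otimes y\in T(K)$.

\section{Tropical well-spaced genus $1$ maps}\label{sec:trop}

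In this section we express well-spacedness in terms of linear relations among the slopes.

\begin{notation}\label{not:edges}
Fix a type $\sigma$. Orient the cycle, if there is one. Call the edges outside the core \emph{outward}, and orient them away from it. Let $0=d_0<d_1<\dots<d_k$ be the distances of the vertices from the core. An edge has \emph{level} $i$ if its initial vertex is at distance $d_i$. Two distinct outward edges with the same initial vertex are \emph{siblings}. By stability, every vertex has an outward edge leaving it, and every level $i\geq1$ contains a pair of siblings.

At each vertex choose one outward edge leaving it, and call that edge \emph{principal}. Let $I$ be the set of all other edges, including those of the cycle. Let $I_i\subseteq I$ consist of the edges of level at most $i$, so that $I_0$ consists of the cycle edges and the set $S$. Put
\[
\Lambda=\Bigl\{\lambda\in\Z^{\tC_0}\Bigm|\sum\lambda_eu_e=0\Bigr\},\qquad
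L_i=\Bigl\{\lambda\in\Q^{I_i}\Bigm|\sum\lambda_eu_e=0\Bigr\},
\]
where $\Z^{\tC_0}$ has one coordinate for each cycle edge. We extend all these vectors by zero to the remaining edges, including the principal ones. Thus $\Lambda_\Q\subseteq L_0\subseteq\dots\subseteq L_k$.
\end{notation}

A curve of type $\sigma$ is determined by the position of a chosen vertex $V_1$ of the core, the lengths $\ell(e)$ of the cycle edges, and $d_1,\dots,d_k$. The bounded outward edges have integral lengths exactly when all the $d_i$ are integers. Hence
\begin{equation}\label{eq:lattice}
N_\sigma=N\oplus\Lambda\oplus\Z^k,\qquad \sigma^\circ=\{\ell(e)>0,\ 0<d_1<\dots<d_k\}.
\end{equation}
There are finitely many types. Indeed, balancing determines the outward slopes and the differences of the cycle slopes from the graph, and then $\sum\ell(e)u_e=0$ bounds the cycle slopes.

\begin{lemma}\label{lem:ws}
The following are equivalent.
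\begin{enumerate}[label=(\alph*)]
\item The curves of type $\sigma$ are not well-spaced.
\item There are siblings $e,e'$ of some level $i\geq1$ and $\chi\in M$ such that $\chi(u_e)=-\chi(u_{e'})\neq0$, while $\chi(u_g)=0$ for all other edges $g$ of level at most $i$.
\item There are siblings $e,e'$ of some level $i\geq1$ such that $\lambda_e=\lambda_{e'}$ for all $\lambda\in L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\chi\in M_\R$ violates well-spacedness. The nearest half-edges not killed by $\chi$ point away from the core, and there are at most two of them. By balancing they belong to two siblings on which $\chi$ takes opposite values. These conditions on $\chi$ are rational, so we may take $\chi\in M$. Thus (a) implies (b), and the converse is clear.

Condition (c) says that the linear form $\lambda_e-\lambda_{e'}$ on $\Q^{I_i}$ factors through $\lambda\mapsto\sum\lambda_gu_g$. Equivalently, there is $\chi\in M_\Q$ such that, for all $g\in I_i$, the value $\chi(u_g)$ is $1$ if $g=e$, is $-1$ if $g=e'$, and is $0$ otherwise. By balancing, working outward from the core, the same rule then holds for the principal edges of level at most $i$. Up to scaling, this is (b).
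\end{proof}

\begin{lemma}\label{lem:dim}
A well-spaced type $\sigma$ has dimension at most $D$. If $\dim\sigma=D$, then:
\begin{enumerate}[label=(\alph*)]
\item the core is a cycle, and the $\bar u_e$ for $e\in S$ form a basis of $H_1/H_0$;
\item there are $\lambda^i\in L_i$ for $1\leq i\leq k$ such that $L_k=\Lambda_\Q\oplus\Q\lambda^1\oplus\dots\oplus\Q\lambda^k$, and $\lambda^i_e\neq\lambda^i_{e'}$ for all siblings $e,e'$ of level $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at a vertex of the core or along an outward edge in $I$, and then follow principal edges. This leads to a leg, and each leg is reached exactly once. Hence $|I|=n+m$ if the core is a cycle, and $|I|=n+m-1$ if it is a vertex.

By balancing, the $u_e$ for $e\in I$ span all slopes, and in particular the $\delta_a$. Conversely, if $\chi$ kills the $\delta_a$, then it kills all outward slopes and is constant on the cycle slopes. The constant is zero because $\sum\ell(e)u_e=0$. So $\dim L_k=|I|-\rk\delta$. This is at most $D-r$, with equality exactly when the core is a cycle.

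For $i\geq1$, elements of $L_{i-1}$ vanish on edges of level $i$, so $L_{i-1}\neq L_i$ by Lemma~\ref{lem:ws}. Therefore
\[
\dim\sigma=r+\dim\Lambda_\Q+k\leq r+\dim L_k\leq D .
\]
If equality holds, then the core is a cycle, $L_0=\Lambda_\Q$, and each $L_i/L_{i-1}$ is a line. The equality $L_0=\Lambda_\Q$ says that the $\bar u_e$ for $e\in S$ are independent, and they span $H_1/H_0$ by balancing. For (b), take any $\lambda^i\in L_i\smallsetminus L_{i-1}$ and apply Lemma~\ref{lem:ws} again.
\end{proof}

\section{Lifting tropical curves to algebraic curves}\label{sec:lift}

\subsection{Elliptic curves over $K$}\label{sec:facts}

Let $(E,(x_a),f)\in\MG(K)$, and take one marking as the origin of $E$. We use three standard facts. For skeleta and the slope formula see \cite[\S\S4--5]{BPR13}, for the formal group see \cite[Chapters~IV and~VII]{Sil}, and for the Tate curve see \cite{Tate} or \cite[\S5.1]{FvdP}.

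\begin{enumerate}[label=(F\arabic*)]
\item \emph{Slope formula.} The restriction $h$ of $v\circ f$ to the minimal skeleton $\tC$ of $(E,(x_a))$ is a tropical curve with data $\Gamma$, called the tropicalization of $f$. Its value on a free leg $a$ is $v(f(x_a))$.

\item \emph{Residue discs.} The complement of the core in $E^{\mathrm{an}}$ is a disjoint union of open unit discs. Their $K$-points are the cosets of the kernel of reduction $E_1\subseteq E(K)$. The formal logarithm is a coordinate on the disc $E_1$ and a group isomorphism $\log\colon E_1\to\fm$. So the paths from the core to two legs $a,b$ overlap in a segment of length $d>0$ exactly when $x_a-x_b\in E_1$ and $v(\log(x_a-x_b))=d$.

\item \emph{Tate uniformization.} The core is a cycle exactly when $v(j)<0$. In that case $E\simeq K^\times/q^\Z$ for a unique non-zero $q\in\fm$, and the isomorphism is unique up to $x\mapsto1/x$. Moreover $1/j\in q(1+q\Z[[q]])$ and $E_1=1+\fm$. The cycle is $\R/v(q)\Z$, and the point $x$ retracts to $v(x)$. Put
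\[
\theta(z)=(1-z)\prod_{l\geq1}(1-q^lz)(1-q^l/z),\qquad\text{so that}\qquad\theta(z/q)=-(z/q)\,\theta(z).
\]
For $x_a\in K^\times$, the rational functions on $E$ with divisor $\sum n_a[x_a]$ are the $q$-periodic functions of the form $c\,x^u\prod_a\theta(x_a/x)^{n_a}$, with $c\in K^\times$ and $u\in\Z$.
\end{enumerate}

\begin{proposition}\label{prop:necessary}
The tropicalization of every point of $\MG(K)$ is well-spaced.
\end{proposition}

\begin{proof}
Otherwise take $e,e',i,\chi$ as in Lemma~\ref{lem:ws}(b). Let $E'\subseteq E_1$ be the subgroup where $v\circ\log>d_i$. Delete from $\tC$ all points within distance $d_i$ of the core. Each remaining component is a tree entered along an outward edge $g$ of level at most $i$, and both $e$ and $e'$ occur as such edges. The contact orders of the legs in this component add up to $u_g$, and their marked points are congruent modulo $E'$ by (F2).

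Abel's relation $\sum\chi(\delta_a)x_a=0$ therefore gives $\chi(u_e)(x_a-x_b)\in E'$, where $a$ and $b$ are legs beyond $e$ and $e'$. But $\log(x_a-x_b)$ has valuation $d_i$, and so does any non-zero integer multiple of it. This is a contradiction.
\end{proof}

\subsection{Coordinates on the set of lifts}

Let $\sigma$ be a type with a cycle, and let $e_*$ be the cycle edge that ends at $V_1$. For a leg $a$, let $[V_1,a]$ be the set of edges on the path from $V_1$ to $a$ in the tree $\tC\smallsetminus e_*$, including $a$ itself. We extend each $y\in(K^\times)^I$ by setting $y_e=1$ on principal edges.

\begin{proposition}\label{prop:coords}
Fix a curve $h$ in $\sigma^\circ$. The $\sigma$-framed maps with tropicalization $h$ have no non-trivial automorphisms. Their isomorphism classes are in bijection with the pairs $(c,y)\in T(K)\times(K^\times)^I$ such that:
\begin{enumerate}[label=(\roman*)]
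\item $v(c)=h(V_1)$, and $v(y_e)$ equals $\ell(e)$ on cycle edges and $0$ on outward edges;
\item $v(y_e-y_{e'})=d_i$ for all siblings $e,e'$ of level $i\geq0$;
\item $\prod_{e\in I}y_e^{u_e}=1$ in $T(K)$.
\end{enumerate}
The map attached to $(c,y)$ has domain $K^\times/q^\Z$ and is given by
\begin{equation}\label{eq:map}
q=\prod_{e\in\tC_0}y_e,\qquad x_a=\prod_{e\in[V_1,a]}y_e,\qquad f(x)=c\,x^{u_{e_*}}\prod_a\theta(x_a/x)^{\delta_a}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The domain.} Let $a(V)$ be the leg reached from a vertex $V$ along principal edges. Let $a(e)$ be the leg reached by first traversing $e$ and then following principal edges. Take the marking $a(V_1)$ as origin. Inversion reverses the cycle, so exactly one Tate uniformization makes $v(x)$ increase along the chosen orientation. In particular a framed map has no non-trivial automorphisms. Represent the markings by $x_a\in K^\times$ with $0\leq v(x_a)<v(q)$, so that $x_{a(V_1)}=1$.

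The first two formulas in \eqref{eq:map} are an invertible change of variables. For $e\in I$ with initial vertex $V$, the inverse is $y_e=x_{a(e)}/x_{a(V)}$ if $e\neq e_*$, and $y_e=q/x_{a(V)}$ if $e=e_*$.

An isomorphism from the skeleton to $\tC$ that respects the legs and the orientation is unique if it exists. By (F2) and (F3), it exists exactly when:
\begin{itemize}
\item $v(q)$ is the length of the cycle, and $v(x_a)$ is the total length of the cycle edges in $[V_1,a]$;
\item $v(x_a/x_b-1)=d_i$ whenever the paths to $a$ and $b$ part along siblings $e,e'$ of level $i$.
\end{itemize}
The first item is the condition on $y$ in (i). The second, for $a=a(e)$ and $b=a(e')$, is (ii). Conversely, (ii) implies the second item for all $a$ and $b$. Indeed $x_a/x_b$ is $y_e/y_{e'}$ times factors $y_g^{\pm1}$ with $g$ of level greater than $i$, and these satisfy $v(y_g-1)>d_i$.

\emph{The map.} By (F3), the maps with contact orders $\delta_a$ are the $q$-periodic functions of the form $f(x)=c\,x^u\prod\theta(x_a/x)^{\delta_a}$, with $c\in T(K)$ and $u\in N$. If $-\ell(e_*)<v(x)<0$, then $0<v(x_a/x)<v(q)$ for all $a$, so every theta factor has valuation $0$. Hence the tropicalization of $f$ has slope $u$ on $e_*$ and value $v(c)$ at $V_1$. By balancing, it equals $h$ exactly when $u=u_{e_*}$ and $v(c)=h(V_1)$. In that case, since $\sum\delta_a=0$,
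\[
\frac{f(qx)}{f(x)}=q^{u_{e_*}}\prod_ax_a^{\delta_a}=\prod_{e\in I}y_e^{u_e}.
\]
For the last equality, the exponent of $y_e$ is the sum of the $\delta_a$ with $e\in[V_1,a]$, plus $u_{e_*}$ if $e$ is a cycle edge. By balancing this is $u_e$. So periodicity is condition (iii).
\end{proof}

\begin{example}
Let $N=\Z$ and let the cycle be contracted. If $\tC$ is a self-loop with two legs of slopes $\pm d$, then (ii) and (iii) ask for a $d$-th root of unity other than $1$, and there are $d-1$ of these. Suppose instead that just two edges $e,e'\in I$ have non-zero slope, both of positive level. Then (iii) becomes $u_e\log y_e+u_{e'}\log y_{e'}=0$. This forces $e$ and $e'$ to start at the same distance from the cycle.
\end{example}

\subsection{Solving the equation}

From now until the end of this section, $\sigma$ is well-spaced of dimension $D$. We begin with leading coefficients. Extend each $\zeta\in(\CC^\times)^{I_0}$ by $1$ to all other edges. Call $\zeta$ \emph{admissible} if $\prod\zeta_e^{u_e}=1$ and $\zeta_e\neq\zeta_{e'}$ for all siblings $e,e'$ of level $0$.

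\begin{lemma}\label{lem:cosets}
The admissible elements form $\lp(\sigma)\,i(P(\sigma))$ cosets of the subtorus $\Lambda\otimes\CC^\times$.
\end{lemma}

\begin{proof}
Consider the homomorphism $(\CC^\times)^{\tC_0}\to T$ given by the cycle slopes. By Smith normal form, its image is $(H_0\cap N)\otimes\CC^\times$ and its kernel consists of $\lp(\sigma)$ cosets of $\Lambda\otimes\CC^\times$. So a tuple $(\zeta_e)_{e\in S}$ extends to a solution of $\prod\zeta_e^{u_e}=1$ exactly when $\prod_{e\in S}\zeta_e^{\bar u_e}=1$ in $\bar N\otimes\CC^\times$. Its extensions then form $\lp(\sigma)$ cosets.

Write $\zeta_e=\exp(2\pi\sqrt{-1}\,\vartheta_e)$ with $0\leq\operatorname{Re}\vartheta_e<1$. The last equation becomes $\sum\vartheta_e\bar u_e\in\bar N$. This forces the $\vartheta_e$ to be real, because the $\bar u_e$ form a basis. The conditions on siblings say that $\vartheta_e\neq0$, and that $\vartheta_e\neq\vartheta_{e'}$ for distinct $e,e'\in S$ at the same vertex. So the tuples in question correspond to the lattice points of $P(\sigma)$.
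\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose a representative $\zeta$ of each coset in Lemma~\ref{lem:cosets}, and choose $\lambda^1,\dots,\lambda^k$ as in Lemma~\ref{lem:dim}. Using \eqref{eq:lattice}, write $\xi\in U_\sigma$ as $(c,\eta,s_1,\dots,s_k)$, with $c\in T(K)$, $\eta\in\Lambda\otimes K^\times\subseteq(K^\times)^{\tC_0}$ and $s_i\in K^\times$. Set $\eta_e=1$ on outward edges, and put
\begin{equation}\label{eq:solution}
y_e=\zeta_e\,\eta_e\,\exp\bigl(\lambda^1_es_1+\dots+\lambda^k_es_k\bigr).
\end{equation}

\emph{The parametrization.} Fix $h\in\sigma^\circ$. We claim that $(\zeta,\xi)\mapsto(c,y)$ is a bijection from the pairs with $v(\xi)=h$ to the solutions of (i)--(iii) in Proposition~\ref{prop:coords}. Decompose an arbitrary $y$ by \eqref{eq:split} as $y_e=t^{v(y_e)}\,\bar y_e\exp(\epsilon_e)$. Condition (i) prescribes the valuations, and these satisfy (iii) because the cycle closes up. What remains of (ii) and (iii) is the following:
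\begin{itemize}
\item $\bar y_e=1$ on edges of positive level, and $\bar y$ is admissible;
\item $\sum\epsilon_eu_e=0$, and $v(\epsilon_e-\epsilon_{e'})=d_i$ for all siblings $e,e'$ of level $i\geq1$.
\end{itemize}
The first item says that $\bar y=\zeta\bar\eta$ for a unique representative $\zeta$ and a unique $\bar\eta\in\Lambda\otimes\CC^\times$. Since $\fm$ is a $\Q$-vector space, the equation in the second item says that $\epsilon\in L_k\otimes\fm$. That is,
\[
\epsilon=\epsilon^0+s_1\lambda^1+\dots+s_k\lambda^k
\]
for unique $\epsilon^0\in\Lambda\otimes\fm$ and $s_i\in\fm$. For siblings of level $i\geq1$ we then have
\[
\epsilon_e-\epsilon_{e'}=(\lambda^i_e-\lambda^i_{e'})\,s_i+(\text{a rational combination of }s_{i+1},\dots,s_k),
\]
and the coefficient of $s_i$ is non-zero. By descending induction on $i$, the conditions $v(\epsilon_e-\epsilon_{e'})=d_i$ are together equivalent to $v(s_i)=d_i$ for all $i$. Setting $\eta=t^\ell\,\bar\eta\exp(\epsilon^0)$ proves the claim.

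\emph{The map $F$.} We use power series in the monomials $\eta_e$ for $e\in\tC_0$ and $s_1,s_2/s_1,\dots,s_k/s_{k-1}$, all of which have positive valuation on $U_\sigma$. We show that each coordinate of $F$ is a monomial in $\xi$ times a unit. By \eqref{eq:map} and \eqref{eq:solution} this holds for $q$ and the $x_a$, and hence for $1/j$. By the formula for $f$, it remains to treat $\theta(z)$ for $z=x_a/x_b$ with $a\neq b$.

Since $\theta(1/z)=-\theta(z)/z$, we may assume that $v(z)\geq0$. Then
\[
z=\kappa\prod_{e\in J}\eta_e\cdot\exp(\mu_1s_1+\dots+\mu_ks_k),
\]
where $\kappa\in\CC^\times$, $\mu_i\in\Q$, and $J$ is a set of cycle edges not containing $e_*$. For $l\geq1$, both $q^lz$ and $q^l/z$ are power series divisible by $\eta_{e_*}^l$. Hence $\theta(z)/(1-z)$ is a unit. The factor $1-z$ is also a unit, unless $J=\varnothing$ and $\kappa=1$. In that case some $\mu_i$ is non-zero, because $x_a\neq x_b$. For the least such $i$, the factor $1-z$ is $s_i$ times a unit.

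Thus $F(\xi)=A(\xi)\psi(\xi)$, where $A$ is induced by a linear map $N_\sigma\to N_Y$ and the coordinates of $\psi$ are units. Taking valuations and using (F1) and (F3), we find that $A$ and $\tF$ agree on the open set $\sigma^\circ$. So $A=\tF$.
\end{proof}

\section{Proof of the correspondence theorem}\label{sec:proof}

\subsection{Enumerativity}

\begin{lemma}\label{lem:smooth}
The stack $\MG$ is smooth over $\mathcal M_{1,1}$ and has pure dimension $D$. If $n,m\geq1$, then the general point of each component has no non-trivial automorphisms.
\end{lemma}

\begin{proof}
Take one marking as origin, and let $\mathcal E\to\mathcal M_{1,1}$ be the universal curve. By Abel's theorem, $\MG$ is a $T$-torsor over an open substack of the kernel of the homomorphism $\mathcal E^{n+m-1}\to N\otimes\mathcal E$ given by the $\delta_a$. By Smith normal form, this kernel is the product of $\mathcal E^{n+m-1-\rk\delta}$ and a finite \'etale group scheme. This gives the first assertion. For the second, only finitely many automorphisms of $E$ fix a given non-free marking. A free marking can be moved away from the fixed points of the non-trivial ones.
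\end{proof}

\begin{lemma}\label{lem:kleiman}
Let $Z\subseteq Y$ be reduced and closed, of pure codimension $D$, and suppose that it meets each orbit in codimension at least $D$. There is a dense open set $\Omega\subseteq T_Y$ such that, for every $g$ in $\Omega(\CC)$ or $\Omega(K)$,
\[
\int_{\WG}F^*[Z]=\sum_f\frac1{|\Aut f|}.
\]
The sum is over the points $f$ of $\MG$, over $\CC$ or $K$ respectively, with $F(f)\in gZ$. All of them satisfy $F(f)\in T_Y$, and they have no non-trivial automorphisms if $n,m\geq1$.
\end{lemma}

\begin{proof}
We use Kleiman's theorem \cite{Kle}. For a map from a pure-dimensional complex variety to a homogeneous space, the preimage of a general translate of a subvariety is empty or of the expected dimension. It is smooth if the source and the subvariety are. For stacks we apply this to an \'etale atlas.

Let $\mathcal U=\MG\cap F^{-1}(T_Y)$, with the points having non-trivial automorphisms removed if $n,m\geq1$. By Lemma~\ref{lem:smooth}, the complement of $\mathcal U$ in $\WG$ has dimension less than $D$. Applying Kleiman's theorem over each orbit of $Y$, we see that this complement misses $F^{-1}(gZ)$ for general $g$. Applying it over $T_Y$, we see that $F|_{\mathcal U}$ avoids the singular locus of $gZ$ and is transverse to its smooth locus. So over a dense open set $\Omega$ the stacks $F^{-1}(gZ)$ form a proper \'etale family, contained in $\mathcal U$, of degree $\int F^*[Z]$.
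\end{proof}

\subsection{Proof of Theorems~\ref{thm:B} and~\ref{thm:A}}

We use Hensel's lemma in the following form. Consider $D$ Laurent series in $D$ variables whose coefficients lie in $\cO$ and tend to $0$. Every common zero of their reductions in $(\CC^\times)^D$ at which the Jacobian is invertible lifts to exactly one common zero in $(\cO^\times)^D$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: choice of the conditions.} Both sides of \eqref{eq:main} are linear in $\alpha$, and the ring $\mathsf{CH}^*(X^n)$ is generated by very ample divisor classes. So we may assume that $\alpha$ is the class of a general complete intersection $Z'$ of very ample divisors. Put $Z=Z'$ if $j$ is free and $Z=Z'\times\{1\}$ if $j$ is fixed. By Bertini's theorem, $Z$ is smooth and transverse to every orbit. Thus $Z\cap O(\tau)$ is empty if $\operatorname{codim}\tau<D$, and consists of $c_\gamma(\tau)$ transverse points if $\operatorname{codim}\tau=D$.

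The right side of \eqref{eq:main} depends on $W$ only through the conditions $W\in\tF(\sigma)-\tau$. It is therefore locally constant outside a finite union of rational hyperplanes, and ``generic'' means outside this union. So we may assume that the coordinates of $W$ are linearly independent over $\Q$. Then no non-zero complex Laurent polynomial vanishes at $t^W$, and hence $t^W\in\Omega(K)$. Call $f\in\MG(K)$ a \emph{solution} if $t^{-W}F(f)\in Z$. By Lemma~\ref{lem:kleiman}, the left side of \eqref{eq:main} is the weighted number of solutions.

\emph{Step 2: the tropical curves that occur.} Suppose that $\sigma$ is well-spaced, that $\operatorname{codim}\tau\geq D$, and that $\tF(h)-W\in\tau$ for some $h\in\sigma$. Let $\sigma'$ and $\tau'$ be the smallest faces containing $h$ and $\tF(h)-W$. The span of $\tF(\sigma')$ and $\tau'$ is a rational subspace containing $W$, so it is all of $(N_Y)_\R$. Since $\dim\sigma\leq D$ by Lemma~\ref{lem:dim}, this forces
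\[
\sigma'=\sigma,\qquad\tau'=\tau,\qquad\dim\sigma=D=\operatorname{codim}\tau .
\]
It also forces the map $\varphi\colon N_\sigma\to N_Y/N_\tau$ induced by $\tF$ to be injective, with cokernel of finite order
\[
\Delta=\bigl[N_Y:\tF(N_\sigma)+N_\tau\bigr].
\]
In particular, each pair $(\sigma,\tau)$ in \eqref{eq:main} determines a unique $h$, with $h\in\sigma^\circ$ and $\tF(h)-W\in\tau^\circ$.

Now let $f$ be a solution, with tropicalization $h$. By Proposition~\ref{prop:necessary}, $h$ is well-spaced. We have $v(F(f))=\tF(h)$ by (F1) and (F3); for fixed $j$ this uses that $v(1/j)$ is the last coordinate of $W$, which is positive. Let $\tau$ be the cone with $\tF(h)-W\in\tau^\circ$. The point $t^{-W}F(f)$ specializes to a point of $Z\cap O(\tau)$, so $\operatorname{codim}\tau\geq D$. Hence every solution belongs to exactly one pair $(\sigma,\tau)$ in \eqref{eq:main}. Note that curves with good reduction have been excluded, by Lemma~\ref{lem:dim}(a).

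\emph{Step 3: the solutions over one tropical curve.} Fix such a pair $(\sigma,\tau)$, its curve $h$, and one copy of $U_\sigma$ in Theorem~\ref{thm:C}. The points of this copy over $h$ are $\xi=t^h\xi'$ with $\xi'\in N_\sigma\otimes\cO^\times\simeq(\cO^\times)^D$, and
\[
t^{-W}F(\xi)=t^{\tF(h)-W}\,\tF(\xi')\,\psi(t^h\xi').
\]
Work in the affine chart $\mathbb A^{\dim\tau}\times O(\tau)$ of $Y$, where $O(\tau)$ is the torus with lattice $N_Y/N_\tau$. Since $\tF(h)-W\in\tau^\circ$, the coordinates of this point are Laurent series in $\xi'$ whose coefficients lie in $\cO$ and tend to $0$. Modulo $\fm$ they give the map
\[
\xi'\longmapsto\bigl(0,\ \psi_0\,\varphi(\xi')\bigr),
\]
where $\psi_0\in O(\tau)$ is a constant and $\varphi$ now denotes the induced isogeny of complex tori. This isogeny is \'etale of degree $\Delta$.

If $\xi$ is a solution, then $t^{-W}F(\xi)$ reduces to one of the $c_\gamma(\tau)$ points of $Z\cap O(\tau)$. Fix one such point $z_0$, and take $D$ regular functions on the chart that cut out $Z$ near $z_0$. Pull them back to Laurent series in $\xi'$. The point $z_0$ has $\Delta$ preimages in $(\CC^\times)^D$. At each of them the reduced system has invertible Jacobian, because $\varphi$ is \'etale and $Z$ is transverse to $O(\tau)$. By Hensel's lemma each lifts to exactly one solution. So every copy of $U_\sigma$ contains $c_\gamma(\tau)\Delta$ solutions belonging to $\tau$.

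By Theorem~\ref{thm:C}, the pair $(\sigma,\tau)$ thus accounts for $\lp(\sigma)\,i(P(\sigma))\,c_\gamma(\tau)\Delta$ framed solutions. A map $f$ of type $\sigma$ has $|\Aut(\sigma)|$ framings, and $\Aut f$ permutes them freely by Proposition~\ref{prop:coords}. So $f$ underlies $|\Aut(\sigma)|/|\Aut f|$ isomorphism classes of framed maps. The weighted number of solutions belonging to $(\sigma,\tau)$ is therefore $w(\sigma)\,c_\gamma(\tau)\Delta$. Summing over all pairs gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Neither count changes under a toric modification of $X$. So we may assume that the tropicalization of each $Z_i\cap T$ is a union of cones of the fan of $X$. Then $Z_i$ meets every orbit properly, and the Minkowski weight of $[Z_i]$ is this tropicalization with its usual multiplicities \cite[\S\S6.4 and 6.7]{MS}.

Let $Z=Z_1\times\dots\times Z_n$, with a further factor $\{1\}$ if $j$ is fixed. By Lemma~\ref{lem:kleiman}, the algebraic count is the left side of \eqref{eq:main} for $\gamma=[Z]$. By Step~2 above, the pairs $(\sigma,\tau)$ with $c_\gamma(\tau)\neq0$ correspond to the well-spaced tropical curves that satisfy the tropical conditions translated by $W$. So the right side of \eqref{eq:main} is the tropical count.
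\end{proof}

\end{document}
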